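\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{De Giorgi's problem for nonnegative nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a Liouville theorem of Dupaigne and Farina, the equation $-\Delta u=f(u)$ with $f\geq 0$ has no bounded monotone solution on $\mathbb{R}^n$ when $n\leq 11$. We show that this dimension is sharp. For every $n\geq 12$ we construct a nonnegative polynomial $f$ and a bounded monotone solution which is not one-dimensional. We also determine which orders of vanishing of $f$ are possible. A positive nonlinearity behaving like $u^p$ at zero can admit such a solution if and only if $p$ is at least the Joseph--Lundgren exponent of dimension $n-1$.
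\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1978, E. De Giorgi \cite{DG} conjectured that for $f(u)=u-u^3$ and $n\leq 8$, every bounded monotone solution of
\begin{align}
-\Delta u=f(u)\qquad \text{on }\mathbb{R}^n \label{eq}
\end{align}
is one-dimensional. Here \emph{monotone} means $\partial_{x_n}u>0$, and \emph{one-dimensional} means that $u$ depends on a single Euclidean variable.

The conjecture was proved for $n=2$ by Ghoussoub and Gui \cite{GG} and for $n=3$ by Ambrosio and Cabr\'e \cite{AC}. In these dimensions it holds for general $f$, see \cite{AAC}. Savin \cite{Sav} treated $n\leq 8$ under the assumption that $u\to\pm1$ as $x_n\to\pm\infty$, and a proof without this assumption is given in the recent preprint \cite{OAI}. For $n\geq 9$, del Pino, Kowalczyk and Wei \cite{dPKW} constructed counterexamples (see also \cite{JM}, \cite{LWW}). These come from minimal hypersurfaces, and they need a nonlinearity that changes sign.

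For $f\geq 0$ the critical dimension is different. Using the estimates of Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS}, Dupaigne and Farina proved the following.

\begin{theorem}[\cite{DF2}]\label{thm DF}
Let $f\geq 0$ be locally Lipschitz and $n\leq 10$. Then every stable solution of \eqref{eq} which is bounded below is constant.
\end{theorem}

It follows that for $f\geq 0$ and $n\leq 11$ there is no bounded monotone solution (we recall why in Corollary \ref{cor DF}). When $f\geq 0$, a bounded one-dimensional solution is concave, hence constant. So what remains of De Giorgi's problem for nonnegative nonlinearities is the following.

\begin{question}\label{ques}
Let $n\geq 12$ and $f\geq 0$. Can \eqref{eq} have a bounded monotone solution?
\end{question}

We know of no earlier answer in any of these dimensions. Theorem \ref{thm DF} fails on $\mathbb{R}^{11}$, because $-\Delta v=v^p$ has stable radial solutions for large $p$ (see \cite{JL}, \cite{Far}). But this equation has no bounded positive monotone solution in any dimension (see Proposition \ref{prop convex}).

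The half-space Dirichlet problem also points toward a negative answer. There Theorem \ref{thm DF} gave one-dimensional symmetry under the same restriction $n\leq 11$, see \cite{DF2}. That restriction is unnecessary, as shown for powers in \cite{DSS} and for general $f$ in the recent preprints \cite{HS1}, \cite{HS2}.

Nevertheless, the answer to Question \ref{ques} is yes. We write points of $\mathbb{R}^n$ as $x=(y,t)\in\mathbb{R}^{n-1}\times\mathbb{R}$.

\begin{theorem}\label{thm main}
For every $n\geq 12$ there are a polynomial $f$, with $f(0)=0$ and $f>0$ on $\mathbb{R}\setminus\{0\}$, and a smooth solution $u$ of \eqref{eq} such that
\begin{align}
0<u<3,\qquad \partial_tu>0,\qquad \lim_{|y|\to\infty}\ \sup_{t\in\mathbb{R}}u(y,t)=0. \label{properties}
\end{align}
\end{theorem}

\begin{remark}
By \eqref{properties}, no nontrivial translation leaves $u$ invariant, and every level set of $u$ lies in a cylinder around the $t$-axis. The solution is radial in $y$. As $t\to\pm\infty$ it converges to two different positive radial solutions on $\mathbb{R}^{n-1}$.
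\end{remark}

In high dimensions, Liouville theorems for stable or monotone solutions have been obtained under conditions on $f$ near its zero, see \cite{Far}, \cite{DF1} and \cite{BFS}. Our second theorem gives the exact threshold for power behavior. For $p>1$ let
\begin{align*}
\mathscr{F}_p=\Big\{f\in C^1([0,\infty))\ \Big|\ f(0)=0,\ f>0\text{ on }(0,\infty),\ \lim_{\tau\to0}\frac{f'(\tau)}{\tau^{p-1}}=p\Big\}.
\end{align*}
The Joseph--Lundgren exponent is $p_c(m)=\infty$ for $m\leq 10$, and
\begin{align}
p_c(m)=1+\frac{4}{m-4-2\sqrt{m-1}}\qquad\text{for }m\geq 11. \label{pc}
\end{align}

\begin{theorem}\label{thm sharp}
Let $n\geq 2$ and $p>1$.
\begin{enumerate}
\item[(a)] If $p\geq p_c(n-1)$, then for some $f\in\mathscr{F}_p$ the equation \eqref{eq} has a solution satisfying \eqref{properties}. One can take $f$ smooth on $(0,\infty)$ and equal to $\tau^p$ outside an arbitrarily small neighborhood of $\tau=1$.
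\item[(b)] If $p<p_c(n-1)$ and $f\in\mathscr{F}_p$, then \eqref{eq} has no bounded positive monotone solution.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (b) assumes neither convexity nor monotonicity of $f$. The nonlinearities that we construct are not monotone, and by Proposition \ref{prop convex} no convex $f\in C^2$ can replace them. We do not know whether a nondecreasing $f$ can.
\end{remark}

We now describe the construction. For $p\geq p_c(n-1)$, the radial solutions of $-\Delta v=v^p$ on $\mathbb{R}^{n-1}$ are ordered by their values at the origin. We add to $\tau^p$ a bump of fixed height and very small width. A radial solution whose maximum is a certain value $c$ inside the bump is then unstable. On the other hand, the bump is so narrow that we still have continuous families of subsolutions and supersolutions whose maxima pass from below $c$ to above $c$.

Running through these families slowly in $t$, we get a monotone solution on each cylinder $B_R\times\mathbb{R}$. We translate it so that it equals $c$ at the origin, and let $R\to\infty$. The limit is stable, so by the choice of $c$ it must depend on $t$.

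Producing a monotone solution from solutions in one dimension less, through a normalized exhaustion, is an idea of Jerison and Monneau \cite{JM}. That a gap in an ordered family of solutions carries a heteroclinic solution is familiar from the work of Bangert \cite{Ban} on periodic variational problems. The point here is that such a gap can be opened for an autonomous equation with $f\geq 0$.

Section \ref{sec background} collects the known results that we use. In Section \ref{sec barriers} we define the nonlinearity and prove its two properties. Section \ref{sec existence} contains the proofs of Theorem \ref{thm sharp}(a) and Theorem \ref{thm main}. Section \ref{sec nonexistence} contains the proof of Theorem \ref{thm sharp}(b), by a blow-down argument, and the convex case.

\section{Background and notations}\label{sec background}

Throughout, $m=n-1$, and $B_R$ is the ball of radius $R$ about the origin in $\mathbb{R}^m$. For $f\in C^1$, a solution of $-\Delta u=f(u)$ on an open set $\Omega$ is \textbf{stable} if
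\begin{align}
\int_\Omega f'(u)\xi^2\leq\int_\Omega|\nabla\xi|^2 \label{stable}
\end{align}
for all Lipschitz functions $\xi$ with compact support in $\Omega$. The following facts are standard.

\begin{lemma}\label{lem stable}
Let $f\in C^1$.
\begin{enumerate}
\item[(a)] If $u$ is a solution on a connected open set and $\partial_tu\geq 0$, then either $\partial_tu\equiv0$ or $\partial_tu>0$. In the second case $u$ is stable.
\item[(b)] Stability is preserved when the solutions converge locally uniformly and the nonlinearities converge in $C^1$.
\item[(c)] If $u(y,t)=v(y)$ is stable on $\mathbb{R}^{m+1}$, then $v$ is stable on $\mathbb{R}^m$.
\item[(d)] If $u$ is a bounded monotone solution on $\mathbb{R}^{m+1}$, then the limits $v^\pm(y)=\lim_{t\to\pm\infty}u(y,t)$ are stable solutions on $\mathbb{R}^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\varphi=\partial_tu$ solves $-\Delta\varphi=f'(u)\varphi$, so the alternative in (a) is the strong maximum principle. If $\varphi>0$, testing this equation with $\xi^2/\varphi$ gives \eqref{stable}. Part (b) is clear. For (c), use the test function $\xi(y)\chi(t/T)$ with a fixed cutoff $\chi$, and let $T\to\infty$. Part (d) follows from (a), (b), (c) and interior estimates for the translates of $u$.
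\end{proof}

\begin{cor}[see \cite{DF2}]\label{cor DF}
If $f\in C^1$, $f\geq0$ and $2\leq n\leq 11$, then \eqref{eq} has no bounded monotone solution.
\end{cor}

\begin{proof}
Suppose $u$ is one. By Theorem \ref{thm DF} its limits are constants $z^-<z^+$, and these are zeros of $f$. Since $u$ is bounded and nonconstant, it is not harmonic, so $\int_{z^-}^{z^+}f>0$.

On a large ball of $\mathbb{R}^n$, minimize the energy among functions with values in $[z^-,z^+]$ and boundary value $z^-$. The minimizer $\zeta$ is a solution with $z^-<\max\zeta<z^+$. Some translate of $\zeta$ lies below $u$. As $u>z^-$, sliding and the strong maximum principle show that all translates do. Hence $\inf u\geq\max\zeta>z^-$, a contradiction.
\end{proof}

For $s>0$, let $v_s$ be the radial solution of $-\Delta v=v^p$ on $\mathbb{R}^m$ with $v_s(0)=s$.

\begin{theorem}[\cite{Wang}, see also \cite{JL}, \cite{GNW}]\label{thm ordered}
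If $m\geq 11$ and $p\geq p_c(m)$, then $0<v_s<v_{s'}$ on $\mathbb{R}^m$ whenever $0<s<s'$.
\end{theorem}

We have $v_s(y)=s\,v_1(s^{(p-1)/2}y)$, so $v_s(y)$ is smooth in $(s,y)$. Integrating the equation shows that $v_s$ decreases in $r=|y|$, and then that
\begin{align}
-v_s'(r)\geq\frac rm v_s(r)^p>0,\qquad v_s(r)\leq C(m,p)\,r^{-\frac{2}{p-1}}\qquad (r>0). \label{decay}
\end{align}

The next estimate is used only in Section \ref{sec nonexistence}.

\begin{theorem}[\cite{CFRS}]\label{thm CFRS}
Let $f\geq 0$ be locally Lipschitz, and let $v\in C^2(B_1)$ be a stable solution of $-\Delta v=f(v)$. Then $\|\nabla v\|_{L^2(B_{1/2})}\leq C(m)\|v\|_{L^1(B_1)}$.
\end{theorem}

\section{Supersolutions and a forbidden value}\label{sec barriers}

In this section and the next, $m\geq 11$ and $p\geq p_c(m)$. Put $K=2m$ and $S=[\frac12,2]$. Fix $\Lambda>2$ with $\Lambda^{p-1}\geq 16K$, and let $\sigma=\frac1{4\Lambda}$. For $s\in S$ define
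\begin{align*}
b_s=(1-\sigma)v_s+\sigma v_\Lambda.
\end{align*}
Theorem \ref{thm ordered} and the strict convexity of $\tau^p$ give
\begin{align}
v_s<b_s<v_\Lambda,\qquad b_s\leq s+\tfrac14,\qquad -\Delta b_s=(1-\sigma)v_s^p+\sigma v_\Lambda^p>b_s^p. \label{b}
\end{align}
Since $\sigma v_\Lambda(0)^p\geq 4K$, there is $\rho>0$ such that
\begin{align}
-\Delta b_s\geq 3K\qquad\text{for }|y|\leq\rho,\ s\in S. \label{tip}
\end{align}
By \eqref{decay}, the set $\mathcal{K}=\{(s,y)\in S\times\mathbb{R}^m\,|\ b_s(y)\geq\frac12\}$ is compact, and $\nabla b_s(y)\neq0$ for $y\neq0$. So there is $\kappa\in(0,1)$ such that on $\mathcal{K}$,
\begin{align}
b_s\geq v_s+\kappa,\qquad -\Delta b_s\geq(1+\kappa)b_s^p,\qquad |\nabla b_s|^2\geq\kappa\ \text{ if }|y|\geq\rho. \label{kappa}
\end{align}
Let $M=2K/\kappa$, and let $\epsilon>0$ be any number so small that
\begin{align}
\delta:=10M\epsilon\leq\frac\kappa8,\qquad (1+2\epsilon)^p<K. \label{eps}
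\end{align}
In particular $\epsilon<\frac1{100}$.

Choose a smooth function $\chi:\mathbb{R}\to[0,1]$ which is supported in $[1-\epsilon m^{-2},1+2\epsilon]$, nondecreasing on $(-\infty,1]$, and equal to $1$ on $[1,1+\epsilon]$. Define
\begin{align}
f(\tau)=\tau^p+\chi(\tau)(K-\tau^p),\qquad c=1+\epsilon. \label{def f}
\end{align}
Then $f\in\mathscr{F}_p$. We have $f=\tau^p$ outside $I=[1-\epsilon,1+2\epsilon]$, and $\tau^p\leq f\leq K$ on $I$. Moreover $f'\geq0$ on $[0,c]$, and $f=K$ on $[1,c]$.

\begin{lemma}\label{lem forbidden}
The equation $-\Delta v=f(v)$ has no nonnegative stable radial solution on $\mathbb{R}^m$ with $v(0)=c$.
\end{lemma}

\begin{proof}
Let $v$ be a nonnegative radial solution with $v(0)=c$. Then
\begin{align}
-r^{m-1}v'(r)=\int_0^rf(v(\varrho))\varrho^{m-1}d\varrho. \label{flux}
\end{align}
So $v$ is decreasing, $f'(v)\geq0$, $f(v)\leq K$, and $|v'|\leq Kr/m$.

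Up to the radius $r_0=\sqrt{2m\epsilon/K}$ we have $v=c-\frac{K}{2m}r^2$, and $v(r_0)=1$. There is a finite $r_1>r_0$ with $v(r_1)=1-\epsilon m^{-2}$, since otherwise \eqref{flux} would force $v\to-\infty$. For $r\geq r_0$, \eqref{flux} gives $|v'|\geq\frac Kmr_0^mr^{1-m}$. Integrating over $[r_0,r_1]$,
\begin{align*}
\frac{\epsilon}{m^2}\geq\frac{2\epsilon}{m-2}\Big[1-\Big(\frac{r_0}{r_1}\Big)^{m-2}\Big],\qquad\text{hence}\qquad \Big(\frac{r_0}{r_1}\Big)^{m-2}\geq1-\frac1{2m}.
\end{align*}
Using $r\geq\frac mK|v'|$, $f(v(r_0))=K=2m$ and $f(v(r_1))\leq 1$, we obtain
\begin{align}
\int_{r_0}^{r_1}f'(v)r^{m-1}dr&\geq\frac mK\,r_0^{m-2}\int_{r_0}^{r_1}f'(v)|v'|\,dr \nonumber\\
&\geq m\Big(1-\frac1{2m}\Big)^2r_1^{m-2}\geq(m-1)r_1^{m-2}. \label{potential}
\end{align}

Let $\xi$ be the continuous function which equals $1$ on $B_{r_1}$, vanishes outside $B_{2r_1}$, and is harmonic in between. Since $2^{m-2}>m-1$,
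\begin{align*}
\int_0^\infty|\xi'|^2r^{m-1}dr=\frac{m-2}{1-2^{2-m}}\,r_1^{m-2}<(m-1)r_1^{m-2}.
\end{align*}
Together with \eqref{potential} and $f'(v)\geq0$, this shows that $\xi$ violates \eqref{stable}.
\end{proof}

Next we turn $b_s$ into a supersolution for $f$. Near the origin, \eqref{tip} already absorbs the bump. Away from the origin, we absorb it by composing with a concave function.

\begin{lemma}\label{lem super}
There are radial functions $w_s$, $s\in S$, smooth in $(s,y)$, such that on $\mathbb{R}^m$
\begin{align}
v_s<w_s\leq b_s,\qquad -\Delta w_s>f(w_s), \label{w}
\end{align}
and $w_s=b_s$ wherever $b_s\leq\frac12$.
\end{lemma}

\begin{proof}
Take a smooth function $\Phi$ with $\Phi(\tau)=\tau$ for $\tau\leq1-5\epsilon$ and $-M\leq\Phi''\leq0$, such that
\begin{align*}
\Phi''=-M\ \text{ on }[1-4\epsilon,1+4\epsilon],\qquad \Phi''=0\ \text{ outside }[1-5\epsilon,1+5\epsilon].
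\end{align*}
Then $1-\delta\leq\Phi'\leq1$ and $\tau-\delta(\tau-1+5\epsilon)_+\leq\Phi(\tau)\leq\tau$. Put $w_s=\Phi(b_s)$. Then $w_s\leq b_s$, and
\begin{align}
-\Delta w_s=\Phi'(b_s)(-\Delta b_s)+|\Phi''(b_s)|\,|\nabla b_s|^2. \label{chain}
\end{align}

Where $b_s\leq1-5\epsilon$, \eqref{w} follows from \eqref{b}. At any other point we have $(s,y)\in\mathcal{K}$. There $w_s\geq b_s-3\delta>v_s$ by \eqref{kappa} and \eqref{eps}, and we distinguish two cases.

If $w_s(y)\notin I$, then \eqref{chain} and \eqref{kappa} give
\begin{align*}
-\Delta w_s\geq(1-\delta)(1+\kappa)b_s^p>b_s^p\geq w_s^p=f(w_s).
\end{align*}

If $w_s(y)\in I$, then $b_s\geq1-\epsilon$. Also $b_s<1+4\epsilon$, because $\Phi(1+4\epsilon)\geq1+4\epsilon-9\delta\epsilon>1+2\epsilon$. Hence $\Phi''(b_s)=-M$, and
\begin{align*}
-\Delta w_s\geq\tfrac78(-\Delta b_s)+M|\nabla b_s|^2.
\end{align*}
Both terms are nonnegative. The first is at least $2K$ when $|y|\leq\rho$, by \eqref{tip}. The second is at least $M\kappa=2K$ when $|y|\geq\rho$. So $-\Delta w_s\geq2K>f(w_s)$.
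\end{proof}

\section{The existence of monotone solutions}\label{sec existence}

We keep $c$ and $w_s$ from Section \ref{sec barriers}. The next proposition applies to $f$ and also to certain polynomials close to $f$.

\begin{prop}\label{prop existence}
Assume that $g\in C^1([0,3])$ satisfies the following.
\begin{enumerate}
\item[(i)] $g(\tau)\geq\tau^p$ on $[0,3]$.
\item[(ii)] $-\Delta w_s>g(w_s)$ on $\mathbb{R}^m$ for all $s\in S$.
\item[(iii)] No stable radial solution $v:\mathbb{R}^m\to[0,3]$ of $-\Delta v=g(v)$ has $v(0)=c$.
\end{enumerate}
Then $-\Delta u=g(u)$ has a solution on $\mathbb{R}^{m+1}$ which is radial in $y$ and satisfies \eqref{properties}.
\end{prop}

\begin{proof}
\emph{Step 1: barriers on a cylinder.} Fix $R>0$ and let $Q=B_R\times\mathbb{R}$. By \eqref{w} and compactness, there is $\theta>1$ with $\theta v_s\leq w_s$ on $\overline{B_R}$ for all $s\in S$. By (i),
\begin{align*}
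-\Delta(\theta v_s)=\theta v_s^p<(\theta v_s)^p\leq g(\theta v_s).
\end{align*}
Using (ii) and compactness again, we find $\mu>0$ such that on $S\times\overline{B_R}$,
\begin{align}
-\Delta(\theta v_s)\leq g(\theta v_s)-\mu,\qquad -\Delta w_s\geq g(w_s)+\mu. \label{margin}
\end{align}

Fix a smooth nondecreasing function $s(\cdot)$ equal to $\frac12$ on $(-\infty,-1]$ and to $2$ on $[1,\infty)$. Set
\begin{align*}
\alpha(y,t)=\theta v_{s(t/T)}(y),\qquad \beta(y,t)=w_{s(t/T)}(y).
\end{align*}
For $T=T(R)$ large, $|\partial_t^2\alpha|$ and $|\partial_t^2\beta|$ are at most $\mu$ on $Q$. By \eqref{margin}, $\alpha$ is then a subsolution and $\beta$ is a supersolution of $-\Delta u=g(u)$ on $Q$. Moreover $\alpha\leq\beta$, and $\partial_t\alpha\geq0$ by Theorem \ref{thm ordered}.

\emph{Step 2: a monotone solution on the cylinder.} Let $L>\max_{[0,3]}|g'|$. Put $U_0=\alpha$, and let $U_{j+1}$ be the bounded solution of
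\begin{align*}
(L-\Delta)U_{j+1}=g(U_j)+LU_j\ \text{ in }Q,\qquad U_{j+1}=\alpha\ \text{ on }\partial Q.
\end{align*}
The operator $L-\Delta$ satisfies the comparison principle for bounded functions on $Q$, and $g(\tau)+L\tau$ is increasing. By induction, $U_j$ is radial in $y$, and
\begin{align*}
\alpha\leq U_j\leq U_{j+1}\leq\beta,\qquad U_j(y,t+h)\geq U_j(y,t)\quad\text{for }h>0.
\end{align*}
By interior estimates, $U_j$ converges to a solution $u_R$ of $-\Delta u_R=g(u_R)$ on $Q$. It is radial in $y$ and nondecreasing in $t$. From \eqref{b} and \eqref{w},
\begin{align}
v_{1/2}(y)\leq u_R(y,t)\leq\min\{\tfrac94,\,v_\Lambda(y)\}. \label{trap}
\end{align}

For $t\leq-T$ we have $u_R(0,t)\leq w_{1/2}(0)\leq\frac34$, and for $t\geq T$ we have $u_R(0,t)\geq v_2(0)=2$. Hence $u_R(0,t_R)=c$ for some $t_R$. Also $\partial_tu_R\not\equiv0$, so $u_R$ is stable on $Q$ by Lemma \ref{lem stable}(a).

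\emph{Step 3: the limit.} The bounds \eqref{trap} do not depend on $R$ or $t$. So along a sequence $R\to\infty$, the functions $u_R(y,t+t_R)$ converge in $C^2_{loc}(\mathbb{R}^{m+1})$ to a solution $u$. This solution is stable, radial in $y$ and nondecreasing in $t$. It satisfies \eqref{trap}, and $u(0,0)=c$.

If $\partial_tu\equiv0$, then by Lemma \ref{lem stable}(c) the function $u(\cdot,0)$ is a stable radial solution on $\mathbb{R}^m$ with value $c$ at the origin. This contradicts (iii). Therefore $\partial_tu>0$. The rest of \eqref{properties} follows from \eqref{trap} and \eqref{decay}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm sharp}(a)}]
The assumption $p\geq p_c(m)$ forces $m\geq 11$. By Lemmas \ref{lem forbidden} and \ref{lem super}, the function $f$ in \eqref{def f} satisfies (i), (ii) and (iii). It equals $\tau^p$ outside $I$, and $\epsilon$ can be taken arbitrarily small.
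\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm main}}]
By \eqref{pc}, $p_c(m)\leq p_c(11)<7$ for all $m\geq11$. Take $p=8$, let $f$ be as in \eqref{def f}, and put $k=28(m-2)$. We claim that for some $\gamma>0$,
\begin{align}
-\Delta w_s\geq f(w_s)+\gamma w_s^k\qquad\text{on }\mathbb{R}^m,\text{ for all }s\in S. \label{poly margin}
\end{align}

On the compact set $\mathcal{K}$ this follows from \eqref{w}. Outside $\mathcal{K}$ we have $w_s=b_s$, and Taylor's formula gives
\begin{align*}
-\Delta w_s-f(w_s)=(1-\sigma)v_s^8+\sigma v_\Lambda^8-b_s^8\geq28\,\sigma(1-\sigma)\,v_{1/2}^6\,(v_\Lambda-v_2)^2.
\end{align*}
Both $v_{1/2}$ and $v_\Lambda-v_2$ are positive and superharmonic, so each is at least a positive multiple of $(1+|y|)^{2-m}$. The right side is therefore at least a positive multiple of $(1+|y|)^{-8(m-2)}$. On the other hand, \eqref{decay} gives
\begin{align*}
w_s^k\leq v_\Lambda^k\leq C(1+|y|)^{-2k/7}=C(1+|y|)^{-8(m-2)}.
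\end{align*}
This proves \eqref{poly margin}.

The function $h(\tau)=\tau^{-k}(f(\tau)-\tau^8)$ is smooth and nonnegative, and it vanishes near $0$. Approximating $\sqrt{h+1/j}$ by polynomials, we obtain polynomials $q_j$ with $q_j^2\to h$ in $C^1([0,3])$. Define
\begin{align*}
g_j(\tau)=\tau^8+\tau^kq_j(\tau)^2.
\end{align*}
Since $k$ is even, $g_j\geq\tau^8$ on $\mathbb{R}$. Also $g_j(0)=0$, and $g_j\to f$ in $C^1([0,3])$.

So (i) holds for $g_j$. For large $j$ we have $|g_j-f|\leq\frac\gamma2\tau^k$ on $[0,3]$, and (ii) follows from \eqref{poly margin}. Suppose that (iii) fails for infinitely many $j$. Then a subsequence of the corresponding solutions converges in $C^2_{loc}$ to a nonnegative stable radial solution of $-\Delta v=f(v)$ with $v(0)=c$. This contradicts Lemma \ref{lem forbidden}.

Thus Proposition \ref{prop existence} applies to $g_j$ for large $j$. The resulting solution is smooth by elliptic regularity.
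\end{proof}

\section{The nonexistence of monotone solutions}\label{sec nonexistence}

The following lemma is Farina's Liouville theorem \cite{Far}. We need it for weak solutions, so we repeat his argument with a truncation.

\begin{lemma}\label{lem Farina}
Let $1<p<p_c(m)$ and $\lambda>0$. Let $V\geq 0$ belong to $H^1_{loc}\cap L^p_{loc}(\mathbb{R}^m)$ and solve $-\Delta V=\lambda V^p$ in the sense of distributions. Assume that
\begin{align}
\lambda p\int V^{p-1}\xi^2\leq\int|\nabla\xi|^2\qquad\text{for all }\xi\in C_c^\infty(\mathbb{R}^m). \label{V stable}
\end{align}
Then $V\equiv0$.
\end{lemma}

\begin{proof}
The condition $p<p_c(m)$ is equivalent to $m<2+\frac{4}{p-1}\big(p+\sqrt{p^2-p}\big)$. So we can choose $q>1$ with
\begin{align*}
\omega:=\frac{q^2}{2q-1}<p,\qquad \ell:=1+\frac{2q}{p-1}>\frac m2.
\end{align*}
By Fatou's lemma, \eqref{V stable} holds for compactly supported $\xi\in H^1$. In particular $V\in L^{p+1}_{loc}$, and the equation can be tested with compactly supported functions in $H^1\cap L^{p+1}$.

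For $N>0$ put $G(\tau)=\tau\min\{\tau,N\}^{q-1}$ and $H(\tau)=\int_0^\tau G'^2$. These functions are Lipschitz, and they satisfy $\tau H\leq\omega G^2$ and $H\leq\omega GG'$. Below, $G$ and $H$ stand for $G(V)$ and $H(V)$, and $\eta$ is a nonnegative cutoff function. Testing the equation with $H\eta^2$ and \eqref{V stable} with $G\eta$, we get
\begin{align*}
\int|\nabla G|^2\eta^2&\leq\lambda\omega\int V^{p-1}G^2\eta^2+2\omega\int G\,|\nabla G|\,\eta\,|\nabla\eta|,\\
\lambda p\int V^{p-1}G^2\eta^2&\leq\int\big(|\nabla G|\,\eta+G\,|\nabla\eta|\big)^2.
\end{align*}
Since $\omega<p$, Young's inequality yields
\begin{align*}
\int V^{p-1}G^2\eta^2\leq C\int G^2|\nabla\eta|^2.
\end{align*}

From $G\leq V^q$ we have $G^{2\ell/(\ell-1)}\leq V^{p-1}G^2$. Take $\eta=\psi^\ell$, where $\psi=1$ on $B_R$, $\psi=0$ outside $B_{2R}$, and $|\nabla\psi|\leq2/R$. H\"older's inequality gives
\begin{align*}
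\int_{B_R}G^{2\ell/(\ell-1)}\leq C\int|\nabla\psi|^{2\ell}\leq CR^{m-2\ell}.
\end{align*}
Letting $R\to\infty$ gives $V\equiv0$.
\end{proof}

\begin{prop}\label{prop stable Liouville}
Let $1<p<p_c(m)$ and $f\in\mathscr{F}_p$. Then $-\Delta v=f(v)$ has no bounded positive stable solution on $\mathbb{R}^m$.
\end{prop}

\begin{proof}
Suppose $v$ is one. It is positive and strictly superharmonic, so $m\geq3$. Let $J(r)$ be the mean of $v$ over $\partial B_r$. Then $J$ is nonincreasing and $r^{m-2}J$ is nondecreasing.

On $[0,\sup v]$ the function $f$ is at least a positive multiple of $\tau^p$. So Jensen's inequality and the integration leading to \eqref{decay} give
\begin{align}
J(R)\leq CR^{-\frac2{p-1}}. \label{J decay}
\end{align}
We will show that
\begin{align}
\lim_{R\to\infty}\frac{J(2R)}{J(R)}=1. \label{ratio}
\end{align}
Iterating \eqref{ratio} over dyadic radii contradicts \eqref{J decay}, so this will finish the proof.

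Define
\begin{align*}
V_R(y)=\frac{v(Ry)}{J(R)},\qquad f_R(\tau)=\frac{R^2}{J(R)}f\big(J(R)\tau\big).
\end{align*}
Then $V_R$ is a stable solution of $-\Delta V_R=f_R(V_R)$, and its mean over $\partial B_r$ is at most $\max\{1,r^{2-m}\}$. Thus $V_R$ is bounded in $L^1_{loc}$, and by Theorem \ref{thm CFRS} it is bounded in $H^1_{loc}$.

Every sequence $R\to\infty$ therefore has a subsequence along which $V_R\to V$ weakly in $H^1_{loc}$ and almost everywhere. By \eqref{J decay} we may also assume that $R^2J(R)^{p-1}\to\lambda\in[0,\infty)$. Since $f\in\mathscr{F}_p$ and $J(R)\to0$, we get $f_R\to\lambda\tau^p$ in $C^1_{loc}([0,\infty))$.

We have no control of $f_R$ at large values, so we cut them off. Let $\zeta_N$ equal $1$ on $[0,N]$, vanish on $[2N,\infty)$, and be affine in between. Fix $\xi\in C_c^\infty(\mathbb{R}^m)$, and use $\xi\,\zeta_N(V_R)$ as test function in the equation and in \eqref{stable}. The $H^1_{loc}$ bound gives
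\begin{align*}
\Big|\int\zeta_N(V_R)\nabla V_R\cdot\nabla\xi-\int f_R(V_R)\zeta_N(V_R)\,\xi\Big|&\leq\frac{C}N,\\
\int f_R'(V_R)\zeta_N(V_R)^2\,\xi^2&\leq\Big(\|\nabla\xi\|_{L^2}+\frac{C}N\Big)^2,
\end{align*}
with $C$ independent of $R$ and $N$. Let $R\to\infty$, using bounded convergence. Then let $N\to\infty$, using monotone convergence and taking $\xi\geq0$ in the first line. We find that $\lambda V^p\in L^1_{loc}$, that $-\Delta V=\lambda V^p$, and that \eqref{V stable} holds.

Means over spheres pass to the weak $H^1_{loc}$ limit, so $V$ has mean $1$ over $\partial B_1$. By Lemma \ref{lem Farina}, $\lambda=0$. Hence $V$ is harmonic and nonnegative, so $V\equiv1$. Taking means over $\partial B_2$ proves \eqref{ratio}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm sharp}(b)}]
If $u$ were a bounded positive monotone solution, then by Lemma \ref{lem stable}(d) its limit $v^+$ would be a bounded positive stable solution on $\mathbb{R}^{n-1}$. This contradicts Proposition \ref{prop stable Liouville}.
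\end{proof}

Finally we show that the bump in \eqref{def f} cannot be omitted. The proof adapts the half-space argument of Dupaigne, Sirakov and Souplet \cite{DSS}, and we claim no novelty for it.

\begin{prop}\label{prop convex}
If $f\in C^2$ is convex, then \eqref{eq} has no bounded monotone solution in any dimension.
\end{prop}

\begin{proof}
Suppose $u$ is one. Then $\varphi=\partial_tu$ is positive and bounded, and $h=\partial_t\varphi/\varphi$ satisfies
\begin{align*}
\operatorname{div}(\varphi^2\nabla h)=-f''(u)\varphi^3\leq0.
\end{align*}
Let $z=\max\{-h,0\}$, and let $\eta$ be a nonnegative cutoff function on $\mathbb{R}^n$. Testing with $z^{2n-1}\eta^2$ gives
\begin{align*}
\int\varphi^2|\nabla z^n|^2\eta^2\leq4\int\varphi^2z^{2n}|\nabla\eta|^2.
\end{align*}
Since $\partial_t(\varphi^2)=2h\varphi^2$, integration by parts in $t$ gives
\begin{align*}
2\int\varphi^2z^{2n+2}\eta^2=\int\varphi^2\,\partial_t\big(z^{2n+1}\eta^2\big)\leq C\int\varphi^2z^{n+1}\eta\,\big(|\nabla z^n|\,\eta+z^n|\nabla\eta|\big).
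\end{align*}
Hence $\int\varphi^2z^{2n+2}\eta^2\leq C\int\varphi^2z^{2n}|\nabla\eta|^2$.

Take $\eta=\psi^{n+1}$, where $\psi$ is a standard cutoff at scale $R$. By H\"older's inequality,
\begin{align*}
\int_{|x|<R}\varphi^2z^{2n+2}\leq C\int\varphi^2|\nabla\psi|^{2n+2}\leq CR^{-n-2}.
\end{align*}
So $z\equiv0$, that is, $u$ is convex in $t$. This is impossible for a bounded, strictly increasing function of $t\in\mathbb{R}$.
\end{proof}

\end{document}
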